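\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The descent algebra of the hyperoctahedral group]
      {A presentation of the descent algebra of the hyperoctahedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The descent algebra of a finite Coxeter group can be described by a quiver with relations. For the hyperoctahedral group $B_n$ the quiver is known, while the relations have been the subject of computer experiments and of a conjecture of Bishop. We give explicit defining relations, valid for all $n$ in characteristic zero. They have length two or three, and length three is unavoidable exactly when $n\geq 8$. Parts of the proof loosely resemble a method that Josuat-Verg\`es used to count orbits of maximal chains in intersection lattices.
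\end{abstract}

\maketitle

\section{Introduction}

Solomon \cite{solomon} discovered that the sums of the descent classes of a finite Coxeter group $W$ span a subalgebra $\Sigma(W)$ of the group algebra. Its simple modules have dimension one, so it admits a presentation by a quiver with relations. In characteristic zero, the quiver comes from the work of Garsia and Reutenauer \cite{gr} in type $A$. In type $B$ it was found by Saliola \cite{saliola}, after partial results of F.~and N.~Bergeron \cite{bergeron}. See \cite{erdmann} for a recent application of these quivers.

The relations are harder to obtain. Pfeiffer \cite{pfeiffer} gave an algorithm that finds them for any given group, and carried it out in the exceptional types \cite{pfeiffer2}. Generating sets were conjectured, on the basis of computer calculations, by Bishop and Pfeiffer \cite{bp} in type $A$ and by Bishop \cite[Section~13]{bishop} in type $B$. In type $B$, we know of no list of relations that has been proved complete for all $n$, and of no bound on their length that is independent of $n$.

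This article solves the problem in type $B$. Theorem~\ref{main} presents $\Sigma(B_n)$ by one family of relations of length two and one of length three. Our families are written in other terms than Bishop's, and we do not match the two lists term by term.

By Saliola's work, $\Sigma(W)$ is spanned by signed sums over $W$-orbits of saturated chains in the intersection lattice. Josuat-Verg\`es \cite{josuat} counted the orbits of maximal chains as follows. He cuts a chain at its coatom, decomposes the lower part as a shuffle of chains in the factors of a parabolic subgroup, and corrects the count when the stabilizer exchanges two factors. These three steps have loose analogues for relations, with Lie monomials recording how blocks are merged along a chain. The analogues of cutting and shuffling are two consequences of the Jacobi identity. The exchange of two blocks of the same size leaves a symmetric bilinear form, and the main point is to show that this form vanishes.

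\section{Definitions}

Let $K$ be a field of characteristic zero, and let $\Sigma_n$ be the descent algebra of $B_n$ over $K$. We use Solomon's basis, made of the sums of minimal left coset representatives of the standard parabolic subgroups.

Let $H$ be the free associative algebra on letters $x_1,x_2,\dots$, and $L\subset H$ the free Lie algebra (see \cite{reutenauer}). The {\it weight} of $x_a$ is $a$, and inside words we write $a$ for $x_a$. The {\it content} of a word is the vector of multiplicities of its letters, which we identify with a partition. Polynomials are taken homogeneous for the content, and are called {\it odd} or {\it even} according to their length.

The algebra $H$ acts on $L$ on the right by
\[
  U\cdot a_1\dots a_k=[\dots[[U,x_{a_1}],x_{a_2}],\dots,x_{a_k}],
\]
so that $U\cdot U'=[U,U']$ for $U'\in L$. The element $(a_1\dots a_k)=x_{a_1}\cdot a_2\dots a_k$ is a {\it comb}. Its {\it prefixes} are the combs $(a_1\dots a_i)$ with $i$ odd and $3\leq i<k$. By the Jacobi identity, a Lie polynomial containing $x_a$ is a linear combination of combs that start with $a$. If $x_a$ occurs only once, the polynomial is $x_a\cdot v$ for a unique $v\in H$.

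\begin{defi}
Let $U$ be a Lie polynomial of length $\ell\geq 2$. Its {\it degree} is $\lfloor \ell/2\rfloor$, and it is {\it short} if its degree is $1$. Its {\it root} $r(U)$ is its weight if $U$ is odd, and $\infty$ if $U$ is even. Let $N_t$ be the span of the Lie polynomials with root $t$. We define an operator $\partial_U$ on $H$:
\begin{itemize}
\item if $r(U)=t<\infty$, it is the derivation that sends $x_t$ to $U$ and the other letters to $0$;
\item if $r(U)=\infty$, it is left multiplication by $U$.
\end{itemize}
For odd $U$ we write $U(P)$ in place of $\partial_U(P)$.
\end{defi}

The letters of an element of $N_t$ are smaller than $t$. It follows that $[\partial_U,\partial_{U'}]=\partial_{U*U'}$, where the antisymmetric product $*$ is given by
\[
 U*U'=\begin{cases} U(U') & \text{if $U$ is odd and $r(U)\leq r(U')$,}\\
 [U,U'] & \text{if $U$ and $U'$ are even.}\end{cases}
\]
So the $\partial_U$ span a Lie algebra $\g$, which is $\bigoplus_{t\leq\infty}N_t$ as a vector space. It is graded by the degree. It is also graded by the {\it multidegree}, defined for $\partial_U$ as the content of $U$ minus $\varepsilon_{r(U)}$. Here $\varepsilon_t$ is the content of $x_t$, and $\varepsilon_\infty=0$. The short derivations play the role of the branch symbols of \cite{bp,bishop}.

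Let $\mathfrak f$ be the free Lie algebra on symbols $\delta_U$, which depend linearly on a short polynomial $U$. We choose a preimage in $\mathfrak f$ for each $\partial_U$.

\begin{defi}
The {\it lift} of a short polynomial is $\widehat U=\delta_U$. Otherwise, let $z$ be the largest letter of $U$ and $k$ its multiplicity. Let $y$ be a new letter. The derivation $x_z\mapsto y$ sends $U$ to $y\cdot\tau(U)$ for a unique $\tau(U)\in H$. We put $\widehat U=\frac1k\kappa(\tau(U))$, where $\kappa$ is the linear map defined on words by
\[
  \kappa(abw)=\big[\,\delta_{(zab)}\,,\ \widehat{x_{z+a+b}\cdot w}\,\big].
\]
\end{defi}

We have $kU=x_z\cdot\tau(U)$. By induction, the morphism $\delta_U\mapsto\partial_U$ sends every lift $\widehat U$ to $\partial_U$. Hence the following relations hold in $\g$:
\begin{itemize}
\item[(R2)] $[\delta_U,\delta_{U'}]=\widehat{U*U'}$, for short $U$ and $U'$.
\item[(R3)] $[\delta_U,\widehat{U'}]=\widehat{U*U'}$, where $U$ is a short Lie monomial and $U'$ is a Lie monomial of degree $2$. We require that $U'$ has a submonomial of length $3$ whose weight is the root of $U$ or a letter of $U$.
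\end{itemize}

\begin{defi}
Fix a basis of the short polynomials. The vertices of the quiver $\Gamma_n$ are the partitions of size at most $n$. Each basis element $U$ gives an arrow $\mu\to\lambda$ whenever $\lambda-\mu$ is the multidegree of $\partial_U$. Paths are composed from right to left, and $e_\mu$ is the trivial path at $\mu$.
\end{defi}

So an arrow either adds two distinct parts, or splits a part into three parts that are not all equal. In the second case it is doubled when the three parts are distinct. Up to orientation, this is Saliola's quiver. We send $\delta_U$ to the sum of the arrows labelled $U$, which defines a Lie algebra morphism from $\mathfrak f$ to the path algebra $K\Gamma_n$. Let $I_n$ be the ideal generated by the relations (R2) and (R3), multiplied on the right by each $e_\mu$.

\begin{theo}\label{main}
For all $n\geq1$, the algebra $\Sigma_n$ is isomorphic to $K\Gamma_n/I_n$. The ideal $I_n$ is generated by its elements of length two if and only if $n\leq 7$.
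\end{theo}

\begin{rema}
The relations do not depend on $n$. An instance of (R2) is
\[
 [\delta_{(31)},\delta_{(21)}]=[\delta_{(312)},\delta_{(61)}]-[\delta_{(311)},\delta_{(52)}].
\]
For (R3), take $U=(211)$ and $U'=[x_4,U]$, so that $U*U'=0$. At the empty partition, we get
\[
 \delta_{(211)}\big(\delta_{(421)}\delta_{(71)}-2\,\delta_{(412)}\delta_{(71)}+\delta_{(411)}\delta_{(62)}\big)e_\varnothing=0.
\]
\end{rema}

\section{The general method}

We first reduce the theorem to a statement about $\g$. Let $\bar H$ be the quotient of $H$ by the words of weight greater than $n$. Let $\sigma=\exp(\sum_i x_i)$ and $\sigma^{1/2}=\exp(\frac12\sum_i x_i)$. The next proposition is a variant of the known descriptions of $\Sigma_n$ by Lie polynomials and noncommutative symmetric functions \cite{bergeron,chow}.

\begin{prop}\label{model}
There is a subalgebra $A$ of $\operatorname{End}(\bar H)$, isomorphic to $\Sigma_n$, that contains the operators $\partial_U$ and the projections on the components of given content. Evaluation at $\sigma^{1/2}$ is a bijection $A\to\bar H$.
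\end{prop}

\begin{proof}
By Bidigare's theorem (see \cite{brown}), $\Sigma_n$ is anti-isomorphic to the algebra $\mathcal T$ of $B_n$-invariants in the face algebra of the reflection arrangement. A face consists of a zero block and a sequence of nonempty signed blocks. So $\mathcal T$ has a basis of orbit sums $X_J$, where the composition $J=(j_1,\dots,j_k)$ lists the sizes of the signed blocks and $|J|\leq n$. The product of two faces refines the first by the second. This gives $X_JX_I=\sum X_M$, summed over nonnegative integer vectors $a,b_1^\pm,\dots,b_k^\pm$ and integers $c_1,\dots,c_k\geq0$ such that
\[
 a+\sum_i (b_i^-+b_i^+)=I,\qquad |b_i^-|+c_i+|b_i^+|=j_i,\qquad |a|+|J|\leq n .
\]
To read $M$, write $a$, then for each $i$ the reversal of $b_i^-$, the integer $c_i$ and the vector $b_i^+$, and erase the zeros.

Make $H$ a Hopf algebra in which the letters are primitive. Let $\star$ be the convolution, $\pi_j$ the projection on weight $j$, and $T$ the reversal of words. Put $S_j=\pi_j(\sigma)$ and $S^I=S_{i_1}S_{i_2}\cdots$. The elements $\sigma^{1/2}S^I$ with $|I|\leq n$ form a basis of $\bar H$, and we identify them with the $X_I$. The series $\sigma$ and $\sigma^{1/2}$ are group-like and fixed by $T$. So the rule above says that left multiplication by $X_J$ is
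\[
 \Lambda_J=\mathrm{id}\star(\pi_{j_1}\Theta)\star\dots\star(\pi_{j_k}\Theta),\qquad\text{where }\Theta=T\star\mathrm{id}.
\]
Let $A$ be the commutant of the $\Lambda_J$. It consists of the right multiplications of $\mathcal T$. Hence $A\cong\Sigma_n$, and evaluation at the unit $X_\varnothing=\sigma^{1/2}$ is bijective.

Each $\Lambda_J$ preserves the content. If $U$ is odd, then $T(U)=U$. In this case $\partial_U$ is a derivation and a coderivation that commutes with $T$ and the $\pi_j$, so it commutes with $\Lambda_J$. If $U$ is even, then $T(U)=-U$, so $\Theta(UF)=0$ for all $F$. Since $U$ is primitive, this gives $\Lambda_J(UF)=U\Lambda_J(F)$.
\end{proof}

We now obtain $A$ by truncating the enveloping algebra of $\g$, as is done for Schur algebras in \cite{doty}.

\begin{prop}\label{trunc}
If {\rm(R2)} and {\rm(R3)} are defining relations for $\g$, then $K\Gamma_n/I_n\cong A$.
\end{prop}

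\begin{proof}
Let $B=K\Gamma_n/I_n$. We define a morphism $B\to A$ by sending $e_\mu$ to the projection on content $\mu$, and $\delta_U$ to $\partial_U$. By hypothesis, $B$ is a $\g$-module generated by the $e_\mu$.

Fix a basis of each $N_t$. By the Poincar\'e--Birkhoff--Witt theorem, $Be_\mu$ is spanned by the elements $u\cdots u_5u_4u_3\,e_\mu$, where $u$ is an ordered monomial in the basis of $N_\infty$ and $u_t$ is one in the basis of $N_t$. The factors to the right of $u_t$ do not change the multiplicity of the part $t$, and each factor of $u_t$ lowers it by one. So we may assume that $u_t$ has at most $m_t$ factors, where $m_t$ is the multiplicity of $t$ in $\mu$. We may also assume that $u$ has weight at most $n-|\mu|$.

The component of content $\mu$ in $\sigma^{1/2}$ is a nonzero multiple of the symmetrized product of the $x_t^{m_t}$. Suppose that $u_t$ has factors $Q_{t,1},\dots,Q_{t,k_t}$. Then our element sends $\sigma^{1/2}$ to a nonzero multiple of
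\begin{equation}\label{basis}
  u\ \operatorname{sym}\Big(\prod_t x_t^{m_t-k_t}Q_{t,1}\cdots Q_{t,k_t}\Big).
\end{equation}
Since $L$ is the direct sum of $N_\infty$ and its odd part, these elements form a basis of $\bar H$ as $\mu$ varies. Thus a spanning set of $B$ is sent to a basis of $A$.
\end{proof}

Let $\widehat\g$ be the quotient of $\mathfrak f$ by (R2) and (R3). The surjection $\widehat\g\to\g$ is bijective in degrees $1$ and $2$. {\it We fix $d\geq3$, assume it is bijective in degrees less than $d$, and prove that it is bijective in degree $d$.} When the degrees of $U$ and $U'$ add up to $d$, we write $\br{U,U'}=[\widehat U,\widehat{U'}]\in\widehat\g$. These brackets span the component of degree $d$. It is therefore enough to prove that
\begin{equation}\label{goal}
  \br{U,U'}=\widehat{U*U'}.
\end{equation}

Let $R$ and $Q$ be odd, with roots at most $r(P)$. The Jacobi identity and the induction hypothesis give
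\begin{equation}\label{jac}
  \br{R,Q(P)}-\br{Q,R(P)}=\br{R(Q)-Q(R),P}.
\end{equation}
Two special cases resemble the first two steps of the method in \cite{josuat}. Let $Q\in N_t$ and $Q'\in N_{t'}$ be odd. If $t<t'$ and $w$ is a nonempty word containing neither $t$ nor $t'$, we can {\it cut} at $Q'$:
\begin{equation}\label{cut}
  \br{Q,Q'\cdot w}=\br{Q(Q'),x_{t'}\cdot w}.
\end{equation}
Next, call {\it context} a Lie polynomial $C(X,Y)$ in the letters and two further symbols, each symbol occurring once. If $t\neq t'$ and all the letters of $Q$, $Q'$ and $C$ are smaller than $t$ and $t'$, we can {\it shuffle} the two substitutions:
\begin{equation}\label{shuffle}
  \br{Q,C(x_t,Q')}=\br{Q',C(Q,x_{t'})}.
\end{equation}
For $t=t'$, Equation~\eqref{shuffle} is no longer a formal consequence of \eqref{jac}. We will control the difference of its two sides with the following notion.

\begin{defi}
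Let $s\leq m\leq\infty$ with $s$ finite, and let $d'\geq3$. A {\it form of type $(s,m)$ and degree $d'$} is a bilinear map $F$ with values in a vector space. It is defined on the pairs $(Q,P)\in N_s\times N_m$ of total degree $d'$ where $x_s$ does not occur in $P$, and it satisfies:
\begin{itemize}
\item[(F1)] $F(R(Q),P)+F(Q,R(P))=0$ if $R\in N_t$ with $t<m$ and $t\neq s$, and $x_s$ occurs in neither $R$ nor $P$.
\item[(F2)] If $s=m$, then $F$ is symmetric or antisymmetric. If $s<m$, then $F(Q,Q'\cdot u)=F(Q',Q\cdot u)$ for $Q,Q'\in N_s$ and words $u$ not containing $s$.
\end{itemize}
Let $z$ be the largest letter in a pair $(Q,P)$. The pair is {\it reduced} if $Q$ is short and contains $z$, and $P$ is a comb that starts with its own largest letter and whose prefixes all have weight $z$ or $s$.
\end{defi}

In a reduced pair $P$ has $d'-2$ prefixes, and their weights are distinct. So $d'\leq 4$.

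\begin{prop}\label{reduce}
Let $F$ be a form, and $z$ the largest letter in $(Q,P)$.
\begin{itemize}
\item[(a)] If $Q$ contains $z$ and is not short, then $F(Q,P)=0$.
\item[(b)] If $F$ vanishes on reduced pairs, then $F=0$.
\end{itemize}
\end{prop}

\begin{proof}
Consider a comb $R\cdot u$ that starts with its largest letter, where $R$ is a prefix of weight $t$. Since $t$ does not occur in $u$, the comb equals $R(x_t\cdot u)$. If $t\neq s$, condition (F1) gives
\begin{equation}\label{move}
 F(R\cdot u,P)=-F(x_t\cdot u,R(P)),\qquad F(Q,R\cdot u)=-F(R(Q),x_t\cdot u).
\end{equation}
For (a), expand $Q$ in combs that start with $z$. A prefix has weight strictly between $z$ and $s$, so $R(P)=0$.

For (b), we first reduce to pairs where $Q$ contains $z$. This is clear if $s=m$, so suppose that $s<m$ and that $z$ occurs only in $P$. If $P$ is not short, expand it in combs $R\cdot u$ with $R=(zab)$. Either $R$ has weight $s$ and (F2) moves it to the first place, or the value is zero by \eqref{move}. If $P$ is short, then $Q$ is not. We expand $Q$ in combs $R\cdot u$ that start with its largest letter, and apply \eqref{move}. We have $R(P)=0$ unless $t\leq z$. If $t=z$, the new first argument contains $z$. If $t<z$, the new second argument contains $z$ and is not short, which is the previous situation.

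By (a), we can now assume that $Q$ is short and contains $z$. Expand $P$ in combs that start with its largest letter, and suppose that a prefix $R$ has weight $t\notin\{z,s\}$. If $t>z$, then $R(Q)=0$. If $t<z$, then $R(Q)$ is zero, or contains $z$ and is not short. In both cases the value is zero by \eqref{move} and (a).
\end{proof}

Three things remain to be done. We must show that symmetric forms vanish, and then prove \eqref{goal} for two kinds of brackets. Say that $\br{Q,P}$ is {\it detached} if $Q$ is odd, $r(Q)\leq r(P)$, and $x_{r(Q)}$ does not occur in $P$. Up to exchanging its arguments, any other bracket is {\it attached}: its multidegree is $\lambda-\varepsilon_m$, where $\lambda$ is a partition and $m$ is the larger of the two roots.

\section{The case by case resolution}

\subsection{Case of a symmetric form}

We begin with a computation on five letters. Let $z$ and $j$ be positive integers. We consider linear forms $f$ on the Lie polynomials of length $5$ and weight $z+j$ whose letters are smaller than $z$. Call $f$ {\it admissible} if
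\begin{equation}\label{adm}
  f(R(U))=0
\end{equation}
whenever $R$ and $U$ are short and odd, $r(R)\neq z$, and $R(U)$ is in the domain of $f$.

\begin{prop}\label{five}
Let $q,q'\leq p$, let $z=p+q+q'$, and let $2\leq j<2p$. Let $R$ range over the Lie polynomials with letters $p,q,q'$. Let $\beta$ range over the words of length $2$ and weight $j$ with letters at most $p$. One of these words, say $\gamma$, has the following property: an admissible form that vanishes on all $R\cdot\gamma$ vanishes on all $R\cdot\beta$.
\end{prop}

\begin{proof}
Call a pair of letters {\it alive} if some admissible $f$ is nonzero on some $R\cdot\beta$, where $\beta$ is an ordering of this pair. We show that at most one pair is alive, and that one of its orderings can serve as $\gamma$. The second point is trivial for a pair of equal letters.

By \eqref{adm}, $f$ vanishes on a comb whose prefix contains $p$, unless its last two letters have weight $j$. We call this the {\it support rule}. We write $f(w)=f(x_p\cdot w)$ for words $w$ of length $4$, and put $e=j-p$, so that $e<p$. We distinguish cases by the number of occurrences of $p$ among the five letters of $R\cdot\beta$.

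\smallskip
{\it At least four occurrences.} The component is spanned by a comb $(apppp)$, so $f$ vanishes on it.

\smallskip
{\it Three occurrences.} Let $a,b$ be the other letters. The component is spanned by $(abppp)$, $(apbpp)$, $(appbp)$ and $(apppb)$. So $f$ vanishes on it unless $b=e$, and likewise unless $a=e$. If $a=b=e$, the pair is $\{p,e\}$. Since $(eppep)=(epepp)$, the form $f$ is determined on the component by its value at $(epp)\cdot pe$. We can take $\gamma=pe$.

\smallskip
{\it Two occurrences.} For an ordering $a,b,c$ of the other letters, put $X(abc)=f([(pabc),x_p])$ and $Y(ab,c)=f([(pab),(pc)])$. The Leibniz rule gives
\begin{gather*}
 f(abcp)=X(abc),\qquad f(abpc)=X(abc)+Y(ab,c),\\
 f(apbc)=X(abc)+Y(ab,c)+Y(ac,b)-Y(bc,a).
\end{gather*}
By the support rule, $X(abc)=Y(ab,c)=0$ unless $c=e$, and $f(apbc)=0$ if $e\in\{b,c\}$. If the other letters are $a,b,e$ with $a,b\neq e$, then $f(apeb)=0$ gives $Y(ab,e)=0$, and $f(apbe)=0$ gives $X(abe)=0$. So $f$ vanishes on the component unless the other letters are $a,e,e$ for some $a$. In this situation the pair is $\{p,e\}$, and $\{q,q'\}=\{a,e\}$.

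We can take $\gamma=ep$. Indeed, if $f$ vanishes on all $R\cdot ep$, then $X=0$. Then $f(apee)=0$ gives $Y(ae,e)=0$, and $f(epae)=0$ gives $Y(ea,e)=0$.

\smallskip
{\it One occurrence.} Let $h=q+q'$. The support rule says that $f(w)=0$ unless the first two letters of $w$ have weight $h$. Let $V$ be a Lie polynomial of length $3$ and weight $t\neq z$, and let $c$ be a letter, all letters being smaller than $p$. Applying \eqref{adm} to $V$ and to $(ptc)$, $(pct)$, $(pcp)$ or $(pcc)$, we get
\begin{equation}\label{rule}
\begin{cases}
 f(Vc)=f(cV)=0 &\text{if } t\notin\{p,c\},\\
 f(Vc)=2f(cV) &\text{if } t=p,\\
 f(Vc)=-f(cV) &\text{if } t=c.
\end{cases}
\end{equation}
In particular $f(Vc)$ and $f(cV)$ vanish together. Up to exchanging $q$ and $q'$, there are five possibilities for the pair.

(i) {\it The pair is $\{a,b\}$ with $a,b\notin\{q,q'\}$.} Suppose that $f(qq'ab)\neq0$. For $V=[x_q,[x_{q'},x_a]]$, of weight $h+a<z$, we have $f(Vb)=f(qq'ab)$. So $f(bV)\neq0$, which forces $a+b=h$, and then \eqref{rule} forces $h+a=p$. For $V=(q'ab)$ we have $f(qV)=f(qq'ab)$. But the weight $q'+h$ of this $V$ is none of $z$, $p$, $q$, which contradicts \eqref{rule}. The pair is not alive.

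(ii) {\it We have $q\neq q'$, and the pair is $\{q,c\}$ with $c\notin\{q,q'\}$.} The only values that can be nonzero are
\[
 u=f(qq'cq),\quad u'=f(q'qcq),\quad v=f(qq'qc),\quad v'=f(q'qqc).
\]
For $V=(q'qq)$ we have $f(cV)=0$, so $f(Vc)=v'-2v=0$. For $V=[x_q,[x_{q'},x_c]]$ we have $f(Vq)=u$ and $f(qV)=-u$, so $u=0$. For $V=[x_{q'},[x_q,x_c]]$ we have $f(Vq)=u'$ and $f(qV)=v-u=v$. If $h+c\neq p$, this gives $u'=v=0$. If $h+c=p$, it gives $u'=2v$. In the latter case $V=(cqq)$ has weight less than $z$ and $f(Vq')=0$, so $f(q'V)=v'-2u'=0$. Hence $2v=4v$. In both cases the four values vanish, and the pair is not alive.

(iii) {\it We have $q\neq q'$, and the pair is $\{q,q\}$.} For $V=(q'qq)$ we have $f(qV)=f(qq'qq)$ and $f(Vq)=f(q'qqq)-2f(qq'qq)$. So the pair can be alive only if $p=2q+q'$, and then $j<p$.

(iv) {\it We have $q\neq q'$, and the pair is $\{q,q'\}$.} The weights $h+q$ and $h+q'$ are distinct, so we may assume that $h+q\neq p$. Applying \eqref{rule} to $(q'qq)$ and the letter $q'$ gives
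\[
 f(q'qqq')=2f(qq'qq')=2f(q'qq'q).
\]
For $V=(qq'q')$, it follows that $f(Vq)$ and $f(qV)$ both equal $f(qq'q'q)-2f(qq'qq')$. By \eqref{rule}, this number is zero. So the four values are fixed nonzero multiples of each other, and either ordering can serve as $\gamma$.

(v) {\it We have $q=q'$, and the pair is $\{q,c\}$.} If $c\neq q$, applying \eqref{rule} to $(cqq)$ and the letter $q$ gives $5f(qqcq)=2f(qqqc)$. Either ordering can serve as $\gamma$.

\smallskip
It remains to see that only one pair of weight $j$ can be alive. If $p\in\{q,q'\}$, the pair must be $\{p,e\}$. If $q=q'<p$, it must contain $q$. Otherwise it is one of $\{q,q\}$, $\{q,q'\}$, $\{q',q'\}$, $\{p,q\}$, $\{p,q'\}$. The first three have distinct weights. The last two have distinct weights, greater than both $p$ and $q+q'$. By (iii), no two of these pairs can be alive for the same $j$.
\end{proof}

\begin{prop}\label{sym}
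Every symmetric form of type $(s,s)$ and degree at least $3$ is zero.
\end{prop}

\begin{proof}
We may assume that $F$ has values in $K$. A prefix of $P$ has weight less than $s$, so reduced pairs exist only in degree $3$. It is enough to consider the pairs $(x_z\cdot\alpha,R\cdot\beta)$, where $\alpha$ and $\beta$ are words of length $2$ and weight $j=s-z$, and $R$ is short of weight $z$. The letters of $\alpha$ are at most $z$, and those of $R\cdot\beta$ are smaller than $z$. By (F1),
\[
 F(x_z\cdot\alpha,R\cdot\beta)=-F(R(x_z\cdot\alpha),x_z\cdot\beta).
\]
If $\alpha$ contains $z$, this vanishes by Proposition~\ref{reduce}(a). For the other words $\alpha$, put $f_\alpha(U)=F(x_z\cdot\alpha,U)$. The symmetry of $F$ gives
\begin{equation}\label{anti}
  f_\alpha(R\cdot\beta)=-f_\beta(R\cdot\alpha).
\end{equation}
Each $f_\alpha$ is admissible. Indeed, if $R'$ is short and odd with $r(R')\neq z$, then (F1) gives $f_\alpha(R'(U))=-F(R'(x_z\cdot\alpha),U)$. This is zero trivially if $r(R')>z$, and by Proposition~\ref{reduce}(a) if $r(R')<z$.

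Let $p$ be the largest letter of $R$, $\alpha$ and $\beta$. By \eqref{anti}, we may assume that it occurs in $R\cdot\beta$. Expand this polynomial in combs that start with $p$. By admissibility, only those with a prefix of weight $z$ contribute. So we may assume that $R$ contains $p$.

If $j\geq2p$, then $\alpha=\beta=pp$ and the value is zero by \eqref{anti}. Otherwise, let $\gamma$ be given by Proposition~\ref{five}, and let $R$ range over the polynomials of the given content. By \eqref{anti}, $f_\gamma(R\cdot\gamma)=0$ for all $R$. Hence $f_\gamma(R\cdot\alpha)=0$, that is, $f_\alpha(R\cdot\gamma)=0$ for all $R$. Using Proposition~\ref{five} once more, $f_\alpha(R\cdot\beta)=0$.
\end{proof}

This settles the situation where two blocks have the same size.

\begin{prop}\label{equal}
Equation~\eqref{shuffle} also holds when $t=t'$.
\end{prop}

\begin{proof}
Let $D_C(Q,Q')$ be its left side minus its right side. We may assume that $C=X\cdot v$ for a word $v$ containing $Y$.

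Suppose first that $v$ has length at least $3$, and write $v=v_0v_1$ with $v_0$ of length $2$. If $Y$ occurs in $v_0$, put $C_0=X\cdot v_0$. By \eqref{cut}, both sides equal $\br{C_0(Q,Q'),x_{t''}\cdot v_1}$, where $t''$ is the weight of $C_0(Q,Q')$. If $Y$ occurs in $v_1$, we use \eqref{cut} to replace the first argument $Q$ of the left side by $Q\cdot v_0$. Its root is greater than $t$, so \eqref{shuffle} applies and yields the right side. Thus $D_C=0$.

There remain the contexts $[X,Y]$, $[[X,Y],x_b]$ and $[[X,x_b],Y]$, for which $(Q,Q')$ has total degree $d-1$. If $d=3$, both sides equal the lift of $C(Q,Q')$ by (R3).

Suppose that $d\geq4$. Equation~\eqref{jac}, applied to $Q$, $Q'$ and $C(x_t,x_t)$, says that $D_C(Q,Q')=D_C(Q',Q)$. Now take $R\in N_s$ with $s<t$, and $Q,Q'\in N_t$, of total degree $d-1$ for the three. The two brackets in \eqref{shuffle} then have degree less than $d$ and the same image in $\g$, so they are equal. Taking the bracket with $\widehat R$, we get
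\[
  D_C(R(Q),Q')+D_C(Q,R(Q'))+D_{R(C)}(Q,Q')=0.
\]
The last term vanishes, because $R(C)$ is zero or a longer context. So $D_C$ is a symmetric form of type $(t,t)$ and degree $d-1\geq3$. It is zero by Proposition~\ref{sym}.
\end{proof}

\subsection{Case of a detached bracket}

Here $Q*P=0$, so \eqref{goal} is the following statement.

\begin{prop}\label{detached}
Every detached bracket is zero.
\end{prop}

\begin{proof}
By \eqref{jac}, $F(Q,P)=\br{Q,P}$ is a form of type $(s,m)$ and degree $d$, for all $s\leq m$ with $s$ finite. We check that it vanishes on a reduced pair $(Q,P)$. If $d=3$, the prefix of $P$ has weight $z$ or $s$, and (R3) applies.

If $d=4$, then $z<s<m$, and $P=P_0\cdot u$ where $P_0$ is the prefix of length $5$ and has weight $s$. Fix $u$, and put $F'(Q_1,Q_2)=F(Q_1,Q_2\cdot u)$ for $Q_1,Q_2\in N_s$ of total degree $3$. This map is symmetric by (F2). For $R\in N_t$ with $t<s$, condition (F1) for $F$ gives
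\[
 F'(R(Q_1),Q_2)+F'(Q_1,R(Q_2))=-F(Q_1,Q_2\cdot R(u)).
\]
The polynomial $R(u)$ is a combination of words $abw$, with $w$ nonempty and all letters smaller than $s$. We have $Q_2\cdot abw=R'(x_{s+a+b}\cdot w)$, where $R'=Q_2\cdot ab$ satisfies $R'(Q_1)=0$. So the right side vanishes by (F1). Hence $F'$ is a symmetric form, and $F(Q,P)=F'(Q,P_0)=0$ by Proposition~\ref{sym}.
\end{proof}

\subsection{Case of an attached bracket}

Fix the multidegree $\lambda-\varepsilon_m$. Let $z$ be the largest part of $\lambda$ and $k$ its multiplicity. Call an odd polynomial {\it large} if its root is greater than $z$ and its letters are at most $z$. In $\widehat\g$ we have $\kappa(abw)=\br{(zab),x_{z+a+b}\cdot w}$. All brackets below have the given multidegree.

\begin{prop}\label{large}
If $Q$ is large and $P\in N_m$, then $\br{Q,P}=\widehat{Q(P)}$.
\end{prop}

\begin{proof}
Let $t=r(Q)$. The letter $x_t$ occurs once in $P$, and the other letters of $P$ are at most $z$. Take $Q$ and $P$ to be monomials. Replacing one of the $k$ occurrences of $x_z$ in $Q(P)$ by $y$ gives some $y\cdot v$, and $\tau(Q(P))$ is the sum of these $k$ polynomials $v$. It is enough to show that $\br{Q,P}=\kappa(v)$ for each of them. The chosen occurrence lies in $Q$ or in $P$, and we expand that polynomial in combs starting with it. We are left with two formulas:
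\begin{align}
 \br{x_z\cdot v,x_t\cdot w}&=\kappa(vw), \label{m1}\\
 \br{Q,x_z\cdot v}&=\kappa(Q(v)). \label{m2}
\end{align}
In the second one, $v$ is a word containing $t$ once. The first one follows at once from \eqref{cut}.

Let us prove \eqref{m2} when $v$ has length at least $3$. Write $v=abw$. If $t\in\{a,b\}$, we apply \eqref{cut} to $Q'=(zab)$, and then \eqref{m1}. If $t$ occurs in $w$, we exchange $Q$ and $(zab)$ by \eqref{shuffle} or Proposition~\ref{equal}, and obtain $\kappa(ab\,Q(w))$.

We also need the analogous formula for an odd $R$ with $r(R)<z$, and a word $abw$ with $w$ nonempty and letters at most $z$. Put $t'=z+a+b$. By \eqref{jac} and \eqref{m1},
\begin{equation}\label{m3}
 \br{R,x_z\cdot abw}=\br{(zab),x_{t'}\cdot R(w)}+\br{x_z\cdot R(ab),x_{t'}\cdot w}=\kappa(R(abw)).
\end{equation}

Now let $v$ have length at most $2$. Then $Q$ is not short, and we may take it to be a comb that starts with its largest letter. Suppose that it has a prefix $R$ of weight $s\neq z$. Write $Q=R\cdot u=R(Q_0)$, where $Q_0=x_s\cdot u$. By \eqref{jac},
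\[
 \br{Q,x_z\cdot v}=\br{R,x_z\cdot Q_0(v)}-\br{Q_0,x_z\cdot R(v)}.
\]
The words in $Q_0(v)$ and $R(v)$ have length at least $3$. So the first term is $\kappa(R(Q_0(v)))$, by the part of \eqref{m2} already proved if $s>z$, and by \eqref{m3} if $s<z$. The second term is $\kappa(Q_0(R(v)))$: if $s>z$ then $R(v)=0$, and if $s<z$ then $Q_0$ is large. The difference is $\kappa(Q(v))$, as required.

Otherwise $Q$ has a single prefix, of weight $z$. Then $d=3$, the letters of $Q$ are smaller than $z$, and (R3) says that $\br{Q,x_z\cdot v}$ is the lift of $x_z\cdot Q(v)$. If $v$ does not contain $z$, this lift is $\kappa(Q(v))$ by definition. If $v=zt$, both sides of \eqref{m2} vanish, since $(zza)=0$ for all $a$. If $v=tz$, then $\tau(x_z\cdot Qz)=2Qz-zQ$ and $\kappa(zQ)=0$, so the lift is $\kappa(Qz)$.
\end{proof}

\begin{prop}\label{attached}
Every attached bracket satisfies \eqref{goal}.
\end{prop}

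\begin{proof}
An element of $\widehat\g$ is the lift of its image as soon as it is a linear combination of elements with this property. So it is enough to reduce to Proposition~\ref{large} or to (R3).

Consider $\br{Q,P}$ with $Q$ odd, $r(Q)\leq z$ and $P\in N_m$. Then $z$ is the largest letter of $P$. If $P$ is not short, it is a combination of elements $R(P_0)$ with $R=(zab)$. By \eqref{jac},
\[
 \br{Q,R(P_0)}=\br{R,Q(P_0)}+\br{Q(R),P_0},
\]
and both $R$ and $Q(R)$ are large or zero. If $P$ is short, then $Q$ is a combination of elements $R(Q_0)$ with $r(R)<r(Q_0)$. We have $\br{R(Q_0),P}=\br{R,Q_0(P)}-\br{Q_0,R(P)}$, where the second arguments are zero or not short. This is the previous situation.

It remains to treat $\br{P,P'}$ with $P$ and $P'$ even. Suppose that $P'$ is not short, and take it to be a comb that starts with its largest letter. For a prefix $R$ of weight $s$, write $P'=R(P_0)$ with $P_0=x_s\cdot u$. The Jacobi identity gives
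\[
 \br{P,P'}=\br{R,[P,P_0]}-\br{R(P),P_0}.
\]
The first term has already been treated. If $P'$ contains $z$, then $R(P)=0$. This settles all brackets in which one argument contains $z$ and is not short. In the remaining brackets, we may assume that $P$ is short and contains $z$, and that $P'$ is not short. If we can choose $s\neq z$, then $R(P)$ is zero, or contains $z$ and is not short, so we are done. If we cannot, then $P'$ has a single prefix, of weight $z$, and (R3) applies.
\end{proof}

Propositions~\ref{detached} and~\ref{attached} complete the induction. So (R2) and (R3) are defining relations for $\g$, and the isomorphism in Theorem~\ref{main} follows from Propositions~\ref{model} and~\ref{trunc}.

\subsection{Relations of length three}

We now prove the second assertion of Theorem~\ref{main}. Each arrow increases the number of parts by $2$, and no arrow ends at a partition whose parts all equal $1$. So for $n\leq7$ a path of length $3$ must end at $211111$. The only such path is
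\[
 \varnothing\to61\to4111\to211111 .
\]
It sends $1\in\bar H$ to the nonzero comb $(211111)$. Hence all the relations (R3) are already zero in $K\Gamma_n$.

Let $n\geq8$ and $\lambda=221111$. There are $7$ paths from $\varnothing$ to $\lambda$. One passes through $41$ and $2111$, and one through $71$ and $5111$. The other five pass through $4211$, coming from $21$, from $41$, from $62$, and twice from $71$. For two vertices $\mu$ and $\nu$, the dimension of $e_\nu Ae_\mu$ is the number of elements \eqref{basis} of content $\nu$. The pairs of vertices at distance two along our paths give the following values.
\[
\begin{array}{c|ccccccc}
 \mu & \varnothing&\varnothing&\varnothing&21&41&62&71\\
 \nu & 2111&5111&4211&\lambda&\lambda&\lambda&\lambda\\ \hline
 \text{paths} &1&1&5&1&2&1&3\\
 \dim e_\nu Ae_\mu &1&1&4&1&1&1&2
\end{array}
\]
So there are three relations of length two, and each extends in only one way to a relation from $\varnothing$ to $\lambda$. They leave a space of dimension at least $4$. But $e_\lambda Ae_\varnothing$ has dimension $3$: its basis consists of two Lie polynomials of content $\lambda$ and the product of $(21)$ and $(2111)$. Hence $I_n$ is not generated by its elements of length two.

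\section{Final remarks}

The relations (R2) and (R3) do not form a minimal set. For instance, some of them only repeat the definition of a lift. Theorem~\ref{main} reduces the search for a minimal set to linear algebra on paths of length at most three. It does the same for the verification of any other proposed list, such as the one in \cite{bishop}.

The hypothesis on the characteristic is used in Proposition~\ref{model}, in the definition of the lifts, and in the five-letter computation. We do not know whether the lengths of the relations remain bounded in positive characteristic. One may also ask whether the present method extends to type $D$. In the enumeration of \cite{josuat}, that type already requires an extra argument involving the automorphism of the Coxeter graph.

\end{document}
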